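\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\e}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Maximal speed for HE with large data]{Sharp Maximal Speed Estimates\\ for the Hartree Equation with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast solutions of the Hartree equation spread, for data of any size, in any dimension, and for long-range potentials of either sign, including Coulomb potentials. For every finite energy solution, the distribution of $x/t$ converges as $t\to\infty$. Outside any cone that is faster than the limiting velocities, the solution is bounded by the spatial tail of its initial datum plus an exponentially small term. Both the speed and the dependence on the initial tail are sharp. For repulsive interactions the bounds do not depend on the pair potential, and they extend to $n$-particle systems uniformly in $n$.
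\end{abstract}

\maketitle

\section{The Problem and Results}

A Schr\"odinger wave has no strict light cone, but an approximate one appears once its energy is bounded. Such \emph{maximal speed bounds} (MSB) go back to Sigal and Soffer \cite{SigSof}. For linear equations they were refined in \cite{Skib,APSS}, and the tails outside the cone are known to decay faster than any power of $t$. Exponentially small tails were obtained in \cite{SigWu} for bounded group velocities, and in \cite{BFG} for the boson star equation (see \cite{BDFGL} for its many-body version).

For the nonrelativistic Hartree equation (HE), the best MSB known to us is due to Arbunich, Faupin, Pusateri and Sigal \cite{AFPS}. They consider $d\ge3$, a pair potential in a Sobolev space over $L^{q,\infty}$ with $q<d/2$, and a rapidly decaying external potential without bound states or zero resonance. For a set $S_{g,b}$ of data of small size $\varepsilon$, with asymptotic energy in an interval $I$, they prove
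\begin{equation}\label{old}
\|\chi_{\{|x|\ge ct+a\}}\psi_t\|\ls\varepsilon\lan t\ran^{-1/2},\qquad c>k_I:=\||\n|\chi_I(H)\|,\quad a>b .
\end{equation}
They ask for a better rate, for constants independent of the pair potential, and for extensions to mixed states and to $n$ particles.

In this paper we obtain a propagation estimate for \emph{all} finite energy solutions of
\begin{equation}\label{HE}
i\p_t\psi_t=(H+W_t)\psi_t+(v*|\psi_t|^2)\psi_t,\qquad H:=-\tfrac12\Delta+V,
\end{equation}
in $\R^d$, $d\ge1$, for $t\ge 0$. The HE is the case $W=0$; the extra potential $W_t$ lets us cover the setting of \cite{AFPS} as well. Fix $0<\mu\le\alpha<\min(2,d)$ and put $\omega(r):=r^{-\mu}+r^{-\alpha}$. All potentials are real and satisfy the following conditions.

\begin{itemize}
\item The pair potential is $v=v_r+v_a$. Both terms are even, are $C^1$ away from $0$, and are $O(\omega(|x|))$ with gradients $O(\omega(|x|)/|x|)$. The repulsive part $v_r$ is radial and nonincreasing. The remainder has no sign, and we measure it by
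\begin{equation}\label{v-cond}
\kappa:=\sup_{x\ne0}\,|x||\n v_a(x)|/\omega(|x|).
\end{equation}
\item The external potential is $V=V_0+V_1$. Here $V_0\in C^1$ tends to $0$ at infinity, $V_1\in L^{p_0}$ for some $p_0>\max(1,d/2)$, and for some $K$,
\begin{equation}\label{V-cond}
|\n V_0(x)|\le K\lan x\ran^{-1-\mu},\quad \supp V_1\subset\{|x|\le K\},\quad \|V_1u\|\le K\|u\|_{H^1}.
\end{equation}
\item $W\in C([0,\infty);W^{1,\infty})$, and for a continuous function $w$,
\begin{equation}\label{W-cond}
\|\n W_t\|_{L^\infty}\le w(t),\qquad \int_0^\infty w(t)\,dt<\infty .
\end{equation}
\end{itemize}

For $d\ge3$, both $V$ and $v$ may be Coulomb potentials of any sign and strength. Nothing is assumed about the spectrum of $H$. If $W=0$, every $\psi_0\in H^1$ generates a global solution that is bounded in $H^1$ (see \cite[Chapters 4 and 6]{Caz}). We normalize $\|\psi_0\|=1$, which only rescales $v$.

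\begin{thm}[Maximal speed for HE]\label{thm:main}
Let $\psi\in C([0,\infty);H^1)$ solve \eqref{HE}, with $\|\psi_0\|=1$ and $M:=\sup_t\|\psi_t\|_{H^1}<\infty$.

\smallskip
(i) As $t\to\infty$, the measures $\nu_t:=t^d|\psi_t(tu)|^2du$ converge weakly to a probability measure $\nu$, the asymptotic velocity distribution.

\smallskip
(ii) For every $\e\in(0,1]$ there are $\delta,r_0>0$ such that, for all unit vectors $e$, all $a,c,t\ge0$ and all $r\ge r_0$,
\begin{multline}\label{main-ineq}
\int\big(x\cdot e-a-(c+\e)t-r\big)_+|\psi_t|^2dx\\
\le\int(x\cdot e-a)_+|\psi_0|^2dx+t\int(u\cdot e-c)_+\,d\nu(u)+2e^{-\delta r}.
\end{multline}

(iii) Let $\supp\nu\subset\{|u|\le k\}$ and $c>k$. There are $\delta,R_0>0$ such that, for all $t,R\ge0$ with $t+R\ge R_0$,
\begin{equation}\label{MSB}
\|\chi_{\{|x|\ge ct+R\}}\psi_t\|^2\le\frac{1}{\delta(t+R)}\int_{|x|\ge\delta(t+R)}|x||\psi_0|^2dx+e^{-\delta(t+R)}.
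\end{equation}

The number $\delta$ depends only on $d,\mu,\alpha$ and on $\e$ (in (iii), on $c$ and $k$). The thresholds $r_0,R_0$ depend in addition only on $K,w,\kappa,M$. If $\kappa=0$ and $V_1=0$, they do not depend on $M$.
\end{thm}

In particular, for every $N\ge1/2$, estimate \eqref{MSB} gives
\begin{equation}\label{MSB-N}
\|\chi_{\{|x|\ge ct+R\}}\psi_t\|\le C\|\lan x\ran^N\psi_0\|\,(t+R)^{-N},\qquad t+R\ge R_0,
\end{equation}
with $C=C(N,\delta)$ independent of the size of the potentials. Exponentially localized data have exponentially small tails. The hypothesis on $\nu$ in (iii) follows from an asymptotic energy cut-off:

\begin{prop}\label{prop:energy}
In Theorem \ref{thm:main}, suppose that $\|\chi_{(E,\infty)}(H)\psi_t\|\to0$ for some $E\ge0$. Then $\supp\nu\subset\{|u|\le\sqrt{2E}\}$.
\end{prop}

We apply this to the sets of \cite{AFPS}. They are constructed in \cite[Proposition 3.4]{AFPS} for $v\in W^{\gamma,(q,\infty)}$, with $1<q<d/2$ and $d/(2q)<\gamma<d/q-1$. Thus $\gamma>1$. Their definition involves a limit as $t\to+\infty$, so we consider forward times.

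\begin{cor}\label{cor:AFPS}
Assume the hypotheses of \cite[Theorem 1.1]{AFPS}, with $q,\gamma$ as above and $\sup I>0$. For all $\psi_0\in S_{g,b}$, $c>\sqrt{2\sup I}$ and $t,a\ge0$,
\begin{equation}\label{new}
\|\chi_{\{|x|\ge ct+a\}}\psi_t\|\ls\varepsilon\lan t+a\ran^{-N}
\end{equation}
with $N=\gamma$. If $V=0$, then \eqref{new} holds for every $N$.
\end{cor}

Weyl sequences escaping to infinity show that $k_I\ge\sqrt{2\sup I}$, so \eqref{new} contains \eqref{old}. The next result provides solutions with finite speed and rapidly decaying tails for large Coulomb interactions, whether or not $H$ has bound states.

\begin{thm}[Large data with prescribed speed]\label{thm:exist}
Let $d\ge3$ and $W=0$. Assume in addition that $|v(x)|\ls|x|^{-1}$ and $|\p_x^\beta V_0(x)|\le C_\beta\lan x\ran^{-1-|\beta|}$ for all $\beta$. For each $\varphi\in C_0^\infty(\R^d\setminus\{0\})$ with $\|\varphi\|=1$ there is $\psi_0\in H^1$ such that $\nu=|\varphi(u)|^2du$ and
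\begin{equation}\label{exist-est}
\|\chi_{\{x/t\,\notin\,\supp\varphi\}}\psi_t\|\le C_Nt^{-N}\qquad\text{for all $N$ and $t\ge1$}.
\end{equation}
The map $\varphi\mapsto\psi_0$ is injective.
\end{thm}

For example, $\varphi$ can be the Fourier transform of $g(-\frac12\Delta)f$, with $g\in C_0^\infty((0,\infty))$ and $f\in L^2$ compactly supported.

\begin{remark}[Sharpness]\label{rem:sharp}
If $c<\sup\{|u|:u\in\supp\nu\}$, then by (i) the left side of \eqref{MSB} does not tend to zero. Hence, for data with $|x|^{1/2}\psi_0\in L^2$, this supremum is exactly the maximal speed.

The initial tail cannot be removed either. Let $W=0$. Proposition \ref{prop:convex} below, applied on the time interval $[-t,t]$, gives for $c\ge0$ and large $t$
\[
\sum_\pm\int(x\cdot e-ct)_+|\psi_{\pm t}|^2\ \ge\ 2\int\big(x\cdot e-(c+2\e)t\big)_+|\psi_0|^2-4e^{-\delta\e t}.
\]
So the tail outside the double cone, measured by first moments, is also bounded from below by the initial tail. For real $\psi_0$, the two terms on the left are equal.
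\end{remark}

\begin{remark}[Dependence on $v$]
If $v$ is repulsive and $V_1=0$, nothing in \eqref{main-ineq}--\eqref{MSB-N} depends on $v$ except through $\psi$ and $\nu$. This answers open problem (a) of \cite{AFPS} for such potentials. In general, the size of $v$ enters only the thresholds $r_0,R_0$.

This last dependence reflects a real effect. For attractive Coulomb $v$ in $\R^3$, \cite{KMR} constructs a solution that splits into two solitons at distance $\approx t^{2/3}$ from the origin, so that $\nu$ is the point mass at $0$. The function $L^{3/2}\psi_{L^2t}(Lx)$ solves the HE with pair potential $Lv$. As $L\to\infty$, its initial datum concentrates at the origin, while at any fixed $t>0$ its mass escapes every fixed ball.
\end{remark}

The next statement answers open problem (c) of \cite{AFPS}, and problem (b) for repulsive interactions.

\begin{cor}[Mixed states and $n$ particles]\label{cor:many}
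(a) Theorem \ref{thm:main} and Proposition \ref{prop:energy} hold for $\ell^2$-valued $\psi$, that is, for the Hartree--von Neumann equation.

(b) Let $d\ge3$, $\alpha\le1$, $V_1=0$ and $v=v_r$. Let $\Psi_t$ be a normalized $H^1$ solution of the Schr\"odinger equation with Hamiltonian
\[
\sum_{i=1}^n\big(-\tfrac12\Delta_i+V(x_i)\big)+\sum_{i<l}v(x_i-x_l).
\]
Then Theorem \ref{thm:main} holds with $|\psi_t|^2$ replaced by the average of the one-particle marginals of $|\Psi_t|^2$. The constants $\delta,r_0,R_0$ are independent of $n$, $v$ and $\Psi_0$.
\end{cor}

Our proof uses no dispersive estimates. We show that the moments $\int(x\cdot e-ct)_+|\psi_t|^2$ are almost convex in $t$. The obstacle is the attraction between particles on opposite sides of the plane $x\cdot e=ct$. We therefore let the plane move, and choose its position by maximizing a penalized moment. At a maximum, the density near the plane is automatically small.

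Taking a maximum of convex functions in order to avoid collisions is the idea of Graf's construction in $N$-body scattering \cite{Graf}, which underlies the existence of the asymptotic velocity there \cite{Der}. Our functional is a mean-field analogue of it. Convexity in time of weighted norms is used in \cite{EKPV}, and convexity of a radial moment in \cite{Xie}. The latter paper proves large data modified scattering for the repulsive Coulomb HE with certain nonnegative $V$, which implies (i) in that case. Limits of the rescaled density also appear in \cite{Jia}, for a power nonlinearity. Theorem \ref{thm:exist} adapts the construction of modified wave operators in \cite{GO,GV}.

\smallskip
\paragraph{\it Open problems.} The following questions are not settled here.

(a) Find the optimal $N$ in \eqref{new} when $V\ne0$. By \eqref{MSB-N}, any further spatial decay of the data in $S_{g,b}$ would improve it.

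(b) Extend Theorem \ref{thm:exist} to potentials decaying more slowly than $|x|^{-1}$.

(c) Extend Corollary \ref{cor:many}(b) to attractive mean-field interactions.

\medskip
\noindent{\it Organization of the paper.} Section \ref{sec:obs} introduces the propagation observable, and Section \ref{sec:convex} proves the convexity estimate. Theorem \ref{thm:main} and Corollary \ref{cor:many} follow in Section \ref{sec:proof}. Section \ref{sec:energy} and Appendix \ref{app} treat energy cut-offs and the sets $S_{g,b}$. Theorem \ref{thm:exist} is proved in Section \ref{sec:exist}.

\medskip
\noindent{\it Notation.} We write $\|\cdot\|$ for the $L^2$ or operator norm, $\chi_A$ for the characteristic function of $A$, $z_+=\max(z,0)$ and $\lan x\ran=(1+|x|^2)^{1/2}$. Given a unit vector $e$, we set
\[
x_e=x\cdot e,\qquad \p=e\cdot\n,\qquad \rho_t=|\psi_t|^2,\qquad j_t=\im(\bar\psi_t\,\p\psi_t).
\]

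\section{The propagation observable}\label{sec:obs}

Fix $\alpha'\in(\alpha,\min(2,d))$ and let $\theta:=1-\alpha/\alpha'$. The Sobolev and H\"older inequalities give $\int|x-x'|^{-\alpha'}\rho_t(x')dx'\ls M^2$. Another use of H\"older's inequality yields, for measurable $S$,
\begin{equation}\label{hardy}
\sup_x\int_S\omega(|x-x'|)\rho_t(x')\,dx'\le C(M)\Big(\int_S\rho_t\Big)^\theta .
\end{equation}

The continuity equation $\p_t\rho_t=-\n\cdot\im(\bar\psi_t\n\psi_t)$ can be tested against bounded Lipschitz functions. Testing it against the square of a radial cut-off of slope $1/R$ gives
\begin{equation}\label{tight}
\|\chi_{\{|x|\ge2R\}}\psi_t\|\le\|\chi_{\{|x|\ge R\}}\psi_{t'}\|+M|t-t'|/R .
\end{equation}

The moment $X_e:=\int(x_e)_+\rho_0$ may be infinite, so we renormalize expectations. If $F-(x_e)_+$ is bounded, let
\[
\lan F\ran_t:=\int\big(F-(x_e)_+\big)\rho_t\,dx+\int_0^t\int_{x_e>0}j_{t'}\,dx\,dt' .
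\]
Testing the continuity equation against $\min((x_e)_+,L)$ and letting $L\to\infty$, we find
\[
\int(x_e)_+\rho_t=X_e+\int_0^t\int_{x_e>0}j_{t'} .
\]
Hence $\lan F\ran_t=\int F\rho_t-X_e$ if $X_e<\infty$. In all cases, $\lan F\ran_t$ decreases to $-X_e$ when $F$ decreases pointwise to $0$. For the Lipschitz functions $F=F(t,x_e)$ used below,
\begin{equation}\label{first}
\frac{d}{dt}\lan F\ran_t=\int(\p_tF\,\rho_t+\p F\,j_t).
\end{equation}
We put $P(t,s):=\lan(x_e-s)_+\ran_t$. This function is $1$-Lipschitz in $s$.

Let $t_*\ge1$, $\tau:=t+t_*$ and $\lambda:=\sqrt\tau$. Let $f=f_\lambda$ be the convolution of $z_+$ with the centered Gaussian of variance $\lambda^2$, so that $f''$ is this Gaussian. Then $f$ is convex, $0<f'<1$ and $z_+\le f(z)\le z_++\lambda/2$. For $h\ge0$,
\begin{equation}\label{gauss}
\lambda^{-1}f(-h),\quad f'(-h),\quad 1-f'(h),\quad f''(\pm h)\quad\text{are at most}\quad e^{-h^2/(2\tau)}.
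\end{equation}
Given a $C^2$ function $s(t)$, we write $z=x_e-s(t)$, $z'=x'_e-s(t)$ and
\[
\sigma_1:=\int f'(z)\rho_t,\qquad\sigma_2:=\int f''(z)\rho_t .
\]

\begin{lemma}\label{lem:virial}
The function $t\mapsto\lan f(z)\ran_t$ is $C^2$, and
\begin{equation}\label{virial}
\frac{d^2}{dt^2}\lan f(z)\ran_t\ge-\ddot s\,\sigma_1-\frac{\sigma_2}{2\tau}+\mathcal E-\mathcal A,
\end{equation}
where
\begin{align*}
\mathcal E&:=-\int f'(z)\,\p(V_0+W_t)\,\rho_t+\int V_1\,\p\big(f'(z)\rho_t\big),\\
\mathcal A&:=\frac12\iint|f'(z)-f'(z')|\,|\n v_a(x-x')|\,\rho_t(x)\rho_t(x')\,dx\,dx' .
\end{align*}
\end{lemma}

\begin{proof}
Let $F=f_{\lambda(t)}(x_e-s(t))$ and $\mathcal V=V+W_t+v*\rho_t$. By \eqref{V-cond}, \eqref{W-cond} and \eqref{hardy}, $\mathcal V\psi$ is continuous in time with values in $L^2$. We may therefore mollify \eqref{HE} in $x$, differentiate \eqref{first}, and remove the mollifier. The result is the virial identity
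\[
\frac{d^2}{dt^2}\lan F\ran_t=\int\Big(\p_t^2F\,\rho+2\,\p_t\p F\,j+\p^2F\,|\p\psi|^2-\tfrac14\p^4F\,\rho\Big)+\int\mathcal V\,\p(\p F\rho),
\]
whose right side is continuous in $t$.

Put $b:=\dot s+\dot\lambda z/\lambda$. From $f_\lambda(z)=\lambda f_1(z/\lambda)$ and $\p_\lambda f_\lambda=\lambda f_\lambda''$, we get
\[
\p_t\p F=-bf'',\qquad \p_t^2F=b^2f''-\ddot sf'+\lambda\ddot\lambda f'' .
\]
Since $\lambda\ddot\lambda=-1/(4\tau)$, the first integral in the virial identity equals
\[
\int f''|(\p-ib)\psi|^2-\frac14\int f''''\rho-\ddot s\,\sigma_1-\frac{\sigma_2}{4\tau}.
\]
Next we use $f'''=-zf''/\tau$ and $f''''=(z^2/\tau^2-1/\tau)f''$. Expanding the square and integrating by parts,
\[
0\le\int f''\Big|\Big(\p-ib-\frac{z}{2\tau}\Big)\psi\Big|^2=\int f''|(\p-ib)\psi|^2-\frac14\int f''''\rho+\frac{\sigma_2}{4\tau}.
\]
So the first integral is at least $-\ddot s\,\sigma_1-\sigma_2/(2\tau)$.

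In the second integral, $V+W_t$ contributes $\mathcal E$. As $v$ is even, the nonlinear term equals
\[
-\frac12\iint\big(f'(z)-f'(z')\big)\,\p v(x-x')\,\rho(x)\rho(x').
\]
To justify the integration by parts, cut $v$ off near $0$ and pass to the limit using \eqref{hardy} and $|f'(z)-f'(z')|\le|x-x'|$. The factor $f'(z)-f'(z')$ has the sign of $z-z'$, while $\p v_r(x-x')$ has the opposite sign. Thus $v_r$ gives a nonnegative contribution, and $v_a$ gives at least $-\mathcal A$.
\end{proof}

\section{The convexity estimate}\label{sec:convex}

\begin{prop}\label{prop:convex}
For every $\e\in(0,1]$ there are $\delta,r_0>0$, with the dependence stated in Theorem \ref{thm:main}, such that for all $e$, all $a,c\ge0$, $0\le t<T$ and $r\ge r_0$,
\begin{equation}\label{convex}
P\big(t,a+(c+\e)t+r\big)\le\Big(1-\frac tT\Big)P(0,a)+\frac tT\,P(T,a+cT)+2e^{-\delta r}.
\end{equation}
\end{prop}

\begin{proof}
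We take $\e\le1/3$ and prove \eqref{convex} with $3\e$ in place of $\e$ and $r=3\e t_*$, for all large $t_*$. The constants $C$, and the meaning of ``large'', depend only on the quantities allowed for $r_0$. In particular they are independent of $e,a,c,t$ and of the parameter $y$ below.

Set $\eta:=\min(\mu,\theta)/8$, $m:=1/\eta$ and
\[
\Lambda(t):=\tau^{1-\eta},\qquad\Theta(y):=\int_y^\infty e^{1-\xi_+^m}d\xi,\qquad\ell(t):=\int_0^t\int_{t'}^\infty w(t'')\,dt''dt'.
\]
Since $\ell(t)=o(t)$, we have $0\le\ell\le\e\tau$ for large $t_*$. For $y\in\R$, define
\[
s(t,y):=a+ct+\e\tau+\ell(t)+y\Lambda(t),\qquad D(t,y):=\big\lan f(x_e-s(t,y))\big\ran_t-\Lambda(t)\Theta(y).
\]
Finally, fix $\delta_0$ and $\delta$ by
\[
\delta_0^{1-2\eta}=\eta^2/10,\qquad\delta:=\min\big(\delta_0/4,\ \e^2/16,\ \e^m/2\big).
\]
The main point is the following claim:
\begin{equation}\label{claim}
\text{if $y$ maximizes $D(t,\cdot)$, then }\ \p_t^2D(t,y)\ge-\delta^2e^{-\delta\tau}.
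\end{equation}

\smallskip
{\it Density near a maximizer.} We have $\p_yD=\Lambda(e^{1-y_+^m}-\sigma_1)$, which is positive for $y\le1$. At a maximizer, the conditions $\p_yD=0$ and $\p_y^2D\le0$ therefore give
\begin{equation}\label{touch}
y>1,\qquad\sigma_1=e^{1-y^m},\qquad\sigma_2\le my^{m-1}\sigma_1/\Lambda .
\end{equation}

Let $Q(\varrho):=\int_{|z|\le\varrho}\rho_t$ for $\varrho\ge\lambda$. The function $f(z+3\varrho)+f(z-3\varrho)-2f(z)$ is nonnegative. For $|z|\le\varrho$, it is at least $z+3\varrho-2z_+-\lambda\ge\varrho$. Adding the two inequalities $D(t,y\pm3\varrho/\Lambda)\le D(t,y)$, we obtain
\[
\varrho\,Q(\varrho)\le\Lambda\big[\Theta(y+3\varrho/\Lambda)+\Theta(y-3\varrho/\Lambda)-2\Theta(y)\big].
\]
Hence, for all $\varrho\ge\lambda$,
\begin{equation}\label{Q}
Q(\varrho)\le\frac{9\varrho}{\Lambda}\sup_{|y'-y|\le3\varrho/\Lambda}\Theta''(y')\le\frac{C\varrho}{\Lambda}.
\end{equation}

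\smallskip
{\it External forces.} Note that $s\ge\e\tau$. Where $x_e\ge\e\tau/2$, we have $|\n V_0|\le C\tau^{-1-\mu}$, and $V_1=0$ for large $t_*$. Elsewhere $f'(z),f''(z)\le e^{-\e^2\tau/8}$ by \eqref{gauss}. With \eqref{V-cond} and \eqref{W-cond}, this gives
\[
\mathcal E\ge-(w(t)+C\tau^{-1-\mu})\sigma_1-Ce^{-\e^2\tau/8}.
\]
Moreover, $-\p_t^2s\ge w(t)+\frac\eta2y\tau^{-1-\eta}$ and $-\ddot\Lambda\,\Theta\ge0$. Since $\eta<\mu$, Lemma \ref{lem:virial} yields, for large $t_*$,
\begin{equation}\label{D2}
\p_t^2D\ge\frac\eta4\,y\,\tau^{-1-\eta}\sigma_1-\frac{\sigma_2}{2\tau}-\mathcal A-Ce^{-\e^2\tau/8}.
\end{equation}

\smallskip
{\it Splitting of $\mathcal A$.} If $\kappa=0$, then $\mathcal A=0$. Otherwise, write $\mathcal A=\mathcal A_1+\mathcal A_2$ according to whether $|x-x'|\le\lambda$ or not. On an interval of length at most $\lambda$, the Gaussian $f''$ is at most twice its larger endpoint value. So for $|x-x'|\le\lambda$,
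\[
|f'(z)-f'(z')|\le2|x-x'|\big(f''(z)+f''(z')\big).
\]
By \eqref{v-cond} and symmetry,
\begin{align}
\mathcal A_1&\le C\iint_{|x-x'|\le\lambda}f''(z)\,\omega(|x-x'|)\,\rho(x)\rho(x'),\label{A1}\\
\mathcal A_2&\le C\iint_{|x-x'|>\lambda,\ z'\le z}\big(f'(z)-f'(z')\big)|x-x'|^{-1-\mu}\rho(x)\rho(x').\label{A2}
\end{align}
In particular, $\mathcal A\le C(\sigma_1+\sigma_2)$ by \eqref{hardy}.

\smallskip
{\it The case $y^m\ge\delta_0\tau$.} Here \eqref{touch} gives $\sigma_1+\sigma_2\le Ce^{-\delta_0\tau/2}$. Thus \eqref{claim} follows from \eqref{D2} for large $t_*$.

\smallskip
{\it The case $y^m\le\delta_0\tau$.} By \eqref{touch} and the choice of $\delta_0$,
\begin{equation}\label{quantum}
\frac{\sigma_2}{2\tau}\le\frac m2\Big(\frac{y^m}\tau\Big)^{1-2\eta}y\,\tau^{-1-\eta}\sigma_1\le\frac\eta{20}\,y\,\tau^{-1-\eta}\sigma_1 .
\end{equation}
To bound $\mathcal A$, let $h:=\lambda(2y^m+6\log\tau)^{1/2}$. Then $h\ge\lambda$ and $e^{-h^2/(2\tau)}\le\sigma_1\tau^{-3}$. For large $t_*$,
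\[
\Big(\frac h{y\Lambda}\Big)^2\le2\Big(\frac{y^m}{\tau}\Big)^{1-2\eta}+6\tau^{2\eta-1}\log\tau\le\frac1{144}.
\]
So for $\varrho=2h$, the supremum in \eqref{Q} involves only $y'\ge y/2$. Since $\Theta''$ decays faster than any power,
\begin{equation}\label{Qh}
Q(2h)\le C\,y^{-m/\theta}\,\lambda\Lambda^{-1}\log\tau .
\end{equation}

In \eqref{A1}, the points with $|z|>h$ contribute at most $C\sigma_1\tau^{-3}$, by \eqref{gauss} and \eqref{hardy}. If $|z|\le h$, then $|z'|\le2h$. By \eqref{hardy}, \eqref{touch} and \eqref{Qh}, these points contribute at most
\[
C\sigma_2\,Q(2h)^\theta\le C\sigma_1\tau^{-1+\eta}\big(\tau^{\eta-1/2}\log\tau\big)^\theta\le C\sigma_1\tau^{-1-2\eta}\log\tau ,
\]
where we used $8\eta\le\theta\le1$.

In \eqref{A2}, the pairs with $z\le-h$ or $z'\ge h$ contribute at most $C\sigma_1\tau^{-3}$, by \eqref{gauss}. The remaining pairs satisfy $|z'|\le h+|x-x'|$. For them we bound $f'(z)-f'(z')$ by $f'(z)$ and split into shells $\varrho<|x-x'|\le2\varrho$, with $\varrho=2^i\lambda$, $i\ge0$. We have $Q(h+2\varrho)\le C\varrho\Lambda^{-1}\log\tau$: use \eqref{Qh} if $2\varrho\le h$, and \eqref{Q} otherwise. As $8\eta\le\mu$, these pairs contribute at most
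\[
C\sigma_1\sum_\varrho\varrho^{-1-\mu}Q(h+2\varrho)\le C\sigma_1\lambda^{-\mu}\Lambda^{-1}\log\tau\le C\sigma_1\tau^{-1-3\eta}\log\tau .
\]
Altogether, $\mathcal A\le C\sigma_1\tau^{-1-2\eta}\log\tau$. For large $t_*$, this term and \eqref{quantum} are absorbed by the first term on the right of \eqref{D2}. This proves \eqref{claim}.

\smallskip
{\it Conclusion.} Let
\[
G(t):=\sup_{y\in\R}D(t,y)+e^{-\delta\tau}.
\]
The supremum may be restricted to $y\ge1$. By Dini's theorem, $D(t,y)\to-X_e$ as $y\to\infty$, locally uniformly in $t$. Hence $G$ is continuous.

Fix $t_1>0$. If the supremum at $t_1$ is attained at $y$, put $G_1(t):=D(t,y)+e^{-\delta\tau}$. If it is not attained, then it equals $-X_e$, which must be finite, and we put $G_1(t):=-X_e+e^{-\delta\tau}$. In both cases $G_1$ is $C^2$, $G_1\le G$, $G_1(t_1)=G(t_1)$ and $G_1''(t_1)\ge0$. It follows that $G$ is convex. Indeed, otherwise $G(t)+\xi t^2$ minus an affine function would have an interior local maximum for some $\xi>0$, and the function $G_1$ at that point would give a contradiction.

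It remains to compare $G$ with $P$. For $y\ge1$, monotonicity of $f$, the bound $f'<1$ and \eqref{gauss} give
\[
f(x_e-s)\le(x_e-a-ct)_++f(-\e\tau)\le(x_e-a-ct)_++e^{-\delta\tau}.
\]
For $y=\e\tau^\eta$, which exceeds $1$ for large $t_*$, we have $s\le a+ct+3\e\tau$ and $\Lambda\Theta(y)\le\tau e^{1-\e^m\tau}\le e^{-\delta\tau}$. Therefore
\[
P(t,a+ct+3\e\tau)\le G(t)\le P(t,a+ct)+2e^{-\delta\tau}.
\]
Convexity of $G$ on $[0,T]$ now gives \eqref{convex}, because $t_*\ge r$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

{\it Proof of (i).} For $c\ge0$ we have $|P(t,ct)|\le(c+M)t$. In \eqref{convex}, take $a=0$ and $r=r_0$, and let $T\to\infty$. Then divide by $t$ and let $t\to\infty$. Since $P$ is $1$-Lipschitz in $s$,
\[
\limsup_{t\to\infty}\frac{P(t,ct)}t\le\liminf_{T\to\infty}\frac{P(T,cT)}T+\e .
\]
As $\e$ is arbitrary, the limit $\Pi_e(c):=\lim_{t\to\infty}P(t,ct)/t$ exists.

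By \eqref{tight} with $t'=0$ and $R=ct/2$,
\begin{equation}\label{tight2}
\limsup_{t\to\infty}\|\chi_{\{|x|\ge ct\}}\psi_t\|\le2M/c .
\end{equation}
So $\nu_t$ is tight as $t\to\infty$. Let $\nu$ be any limit point. For $0\le c<c'$, the function $(u_e-c)_+-(u_e-c')_+$ is bounded and continuous. Hence
\[
\int\big[(u_e-c)_+-(u_e-c')_+\big]d\nu=\Pi_e(c)-\Pi_e(c').
\]
By \eqref{first}, $\frac d{dt}P(t,c't)=\int_{x_e>c't}(j_t-c'\rho_t)$. Together with \eqref{tight2}, this gives $|\Pi_e(c')|\le6M^2/c'$. Letting $c'\to\infty$, we obtain
\begin{equation}\label{Pi}
\Pi_e(c)=\int(u_e-c)_+\,d\nu\qquad\text{for all $e$ and all $c\ge0$.}
\end{equation}
Used for $e$ and $-e$, these identities determine the law of $u_e$ under $\nu$. By the Cram\'er--Wold theorem the limit point is unique, which proves (i).

\smallskip
{\it Proof of (ii).} If $X_e=\infty$, the right side of \eqref{main-ineq} is infinite. Otherwise, let $T\to\infty$ in \eqref{convex}, use \eqref{Pi}, and add $X_e$ to both sides.

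\smallskip
{\it Proof of (iii).} Choose $\beta\in(0,1/4]$ with $(1-\beta)c\ge k+3\beta$. Choose unit vectors $e_1,\dots,e_J$ such that $\max_ix\cdot e_i\ge(1-\beta)|x|$ for all $x$. Put $L=t+R$. If $|x|\ge ct+R$, then $x\cdot e_i\ge kt+3\beta L$ for some $i$.

Apply \eqref{main-ineq} to each $e_i$, with $k$ in place of $c$ and with $\e=\beta/2$, $a=\beta L$, $r=\beta L/2$. The term containing $\nu$ vanishes, and $a+(k+\e)t+r\le kt+2\beta L$. For $L\ge2r_0/\beta$ we get
\[
\|\chi_{\{|x|\ge ct+R\}}\psi_t\|^2\le\frac J{\beta L}\Big(\int_{|x|\ge\beta L}|x|\rho_0+2e^{-\delta\beta L/2}\Big).
\]
This gives \eqref{MSB}, after decreasing $\delta$ and taking $R_0$ large. \qed

\begin{proof}[Proof of Corollary \ref{cor:many}]
For (a), sum the identities of Section \ref{sec:obs} over the components of $\psi$. The arguments of Sections \ref{sec:convex}--\ref{sec:proof}, and the proof of Proposition \ref{prop:energy} below, are unchanged.

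For (b), Hardy's inequality shows that $v(x_i-x_l)\Psi_t\in L^2$. We can thus apply the computation of Lemma \ref{lem:virial} in each variable $x_i$, and average over $i$. With $z_i=x_i\cdot e-s(t)$, the interaction contributes
\[
-\frac1n\sum_{i<l}\int\big(f'(z_i)-f'(z_l)\big)\,\p v(x_i-x_l)\,|\Psi_t|^2\ge0 .
\]
So the averaged marginal satisfies the continuity equation and \eqref{virial} with $\mathcal A=0$. Sections \ref{sec:convex}--\ref{sec:proof} then apply, with constants depending on neither $n$, $v$ nor $M$.
\end{proof}

\section{Asymptotic energy cut-off and the sets $S_{g,b}$}\label{sec:energy}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Let $c>\sqrt{2E}$ and $\phi_t:=\chi_{(-\infty,E]}(H)\psi_t$. Then $\phi_t$ is bounded in $H^1$ and $\|\psi_t-\phi_t\|\to0$. Take a smooth function $h_0:\R\to[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $L>K$, put $h=h_0((x_e-ct)/L)$ and $F=\int_{-\infty}^{x_e}h^2$.

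By \eqref{first} and the inequality $c(-i\p-c)\le-\frac12\Delta-\frac12c^2$,
\[
\frac d{dt}\lan F\ran_t=\lan h\psi_t,(-i\p-c)h\psi_t\ran\le\frac1c\big\lan h\phi_t,(H-V-\tfrac12c^2)h\phi_t\big\ran+o(1)
\]
as $t\to\infty$. Choose a real $g\in C_0^\infty(\R)$ with $g(\xi)^2=\frac12c^2-\xi$ on $[\inf\operatorname{spec}H,E]$. The Helffer--Sj\"ostrand formula gives $\|[g(H),h^2]\|\le C/L$. Therefore
\[
\big\lan h\phi_t,(H-\tfrac12c^2)h\phi_t\big\ran=-\re\lan h^2\phi_t,g(H)^2\phi_t\ran+\tfrac12\|(\n h)\phi_t\|^2\le C/L .
\]
Since $F-(x_e-ct)_+$ is bounded uniformly in $t$, we conclude that
\[
c\,\Pi_e(c)\le C/L+\sup_{|x|\ge L}|V(x)| .
\]
Letting $L\to\infty$ and using \eqref{Pi}, we find $u_e\le c$ on $\supp\nu$ for every $e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AFPS}]
Let $\psi_0\in S_{g,b}$, put $W_t:=v*|\psi_t|^2$, and let $U_t$ be the propagator of $H+W_t$. We use the following facts from \cite[Theorem 2.1, Corollary 3.3, Proposition 3.4, Definition 3.5]{AFPS}. The solution is continuous in time with values in $H^\gamma$, and
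\begin{equation}\label{facts}
\|\lan x\ran^\gamma\psi_0\|+\|\psi_t\|_{H^\gamma}\ls\varepsilon,\qquad\|\psi_t\|_{L^{2q'}}\ls\varepsilon\lan t\ran^{-d/(2q)},
\end{equation}
where $q'=q/(q-1)$. Moreover, for some $\phi=g(H)\phi_0$ with $\supp\phi_0\subset\{|x|\le b\}$ and $\|\phi_0\|\ls\varepsilon$,
\begin{equation}\label{fixed}
\psi_0=\lim_{t\to\infty}U_t^{-1}g(H)U_t\phi\quad\text{in }L^2 .
\end{equation}

Since $\gamma>1$, Sobolev embedding gives $v\in W^{1,q_1}$ for some $q_1\in(q,d/2)$. Put $p=2q_1'$. Interpolating between $L^2$ and $L^{2q'}$ in \eqref{facts}, we get
\begin{equation}\label{Wdecay}
\|W_t\|_{W^{1,\infty}}\ls\|\psi_t\|_{L^p}^2\ls\varepsilon^2\lan t\ran^{-d/q_1}.
\end{equation}
As $\psi$ is continuous in $L^p$, the potential $W$ satisfies \eqref{W-cond}. The assumptions of \cite{AFPS} on $V$ imply \eqref{V-cond} with $V_1=0$.

Thus, if $\psi_0\neq0$, the function $\psi_t/\|\psi_0\|$ solves \eqref{HE} with this $W$ and zero pair potential. Theorem \ref{thm:main} applies with constants uniform over $S_{g,b}$. By \eqref{fixed}, $\|\psi_t-g(H)U_t\phi\|\to0$, so Proposition \ref{prop:energy} applies with $E=\sup I$.

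Now \eqref{MSB-N} and \eqref{facts} give \eqref{new} with $N=\gamma$ for $t+a\ge R_0$. For $t+a\le R_0$ it follows from $\|\psi_t\|\ls\varepsilon$. If $V=0$, we use Lemma \ref{lem:moments} to take $N$ arbitrary.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

{\it Approximate solutions.} Let $\Sigma=\supp\varphi$, $v_t(y)=v(ty)$ and
\[
\Gamma_t(y):=\int_1^t\big(V_0(sy)+(v_s*|\varphi|^2)(y)\big)ds .
\]
Near $\Sigma$, all $y$-derivatives of $\Gamma_t$ are $O(\log t)$. For $B_t$ supported in $\Sigma$, put
\begin{equation}\label{ansatz}
u_t(x)=t^{-d/2}e^{i|x|^2/(2t)}\big(e^{-i\Gamma_t}B_t\big)(x/t).
\end{equation}
For large $t$, $V_1$ vanishes on $t\Sigma$. Then \eqref{HE} for $u$ is equivalent to
\[
i\p_tB=\mathcal N_t(B):=-\frac1{2t^2}e^{i\Gamma_t}\Delta(e^{-i\Gamma_t}B)+\big(v_t*(|B|^2-|\varphi|^2)\big)B .
\]

We write $B=O_l$ if $B_t$ is smooth, supported in $\Sigma$, and each of its $C^i$ norms is $O(t^{-l+\xi})$ for every $\xi>0$. Define
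\[
B^0=\varphi,\qquad B^{n+1}_t=\varphi+i\int_t^\infty\mathcal N_s(B^n_s)\,ds .
\]
Since $|v_t(y)|\ls(t|y|)^{-1}$, induction gives $B^n-\varphi=O_1$. If $B^{n+1}-B^n=O_l$, then
\[
\mathcal N_t(B^{n+1})-\mathcal N_t(B^n)=2\Big(v_t*\re\big(\bar\varphi(B^{n+1}-B^n)\big)\Big)\varphi+O_{l+2}.
\]
The first term on the right is $O_{l+1}$ and is a real multiple of $\varphi$. Hence
\[
B^{n+2}-B^{n+1}=O_l,\qquad\re\big(\bar\varphi(B^{n+2}-B^{n+1})\big)=O_{l+1}.
\]
A second use of the same formula gives $B^{n+3}-B^{n+2}=O_{l+1}$. So two iterations gain one power of $t$.

Let $u^n$ be given by \eqref{ansatz} with $B=B^{2n+2}$. Then $u^n$ solves \eqref{HE} up to an error $O(t^{-n-1})$ in $L^2$, and $\|u^l_t-u^n_t\|=O(t^{-n-1})$ for $l\ge n$. Since $B^{2n+2}\to\varphi$ and $d\ge3$, there are times $t_n$ and a constant $C_0$, independent of $n$, such that for $t\ge t_n$,
\begin{equation}\label{un}
\|u^n_t\|\le2,\qquad\|u^n_t\|_{H^1}\le C_0,\qquad\sup_{x'}\|v(\cdot-x')u^n_t\|\le C_0/t .
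\end{equation}

\smallskip
{\it Exact solutions.} Choose $T_l\ge\max(l,t_1,\dots,t_l)$ so large that $\|u^l_{T_l}-u^n_{T_l}\|\le T_l^{-n}$ for all $n\le l$. Let $\psi^l$ be the solution of \eqref{HE} that equals $u^l$ at time $T_l$. By conservation of mass and energy, $\psi^l_t$ is bounded in $H^1$ uniformly in $l$ and $t$.

Put $\zeta=\psi^l-u^n$. Then
\[
i\p_t\zeta=(H+v*|\psi^l|^2)\zeta+\big(v*(|\psi^l|^2-|u^n|^2)\big)u^n+O(t^{-n-1}).
\]
The first term on the right does not change $\|\zeta_t\|$. By Minkowski's inequality and \eqref{un}, the second has norm at most
\[
C_0t^{-1}\big\||\psi^l|^2-|u^n|^2\big\|_{L^1}\le4C_0t^{-1}\|\zeta_t\| .
\]
For $l\ge n>4C_0$, Gronwall's inequality, applied backward from $T_l$, gives
\begin{equation}\label{close}
\|\psi^l_t-u^n_t\|\le C_nt^{-n},\qquad t_n\le t\le T_l .
\end{equation}

Since $u^n_t$ has compact support, \eqref{close} and \eqref{tight} show that the functions $\psi^l_0$ are tight in $L^2$. They are also bounded in $H^1$, so a subsequence converges in $L^2$ to some $\psi_0\in H^1$. Let $\psi_t$ be the corresponding solution. The difference estimate above applies to $\psi^l-\psi$, with Hardy's inequality in place of the last bound in \eqref{un}. It shows that $\psi^l_t\to\psi_t$ in $L^2$ for each $t$.

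Thus \eqref{close} holds with $\psi$ in place of $\psi^l$, for all large $n$ and all $t\ge t_n$. As $u^n_t$ is supported in $t\Sigma$, this proves \eqref{exist-est}. It also shows that $\psi_t$ is asymptotic in $L^2$ to \eqref{ansatz} with $B=\varphi$, so $\nu=|\varphi|^2du$. Finally, $\psi_0$ determines $|\varphi|$, hence $\Gamma_t$, and hence $\varphi$. \qed

\appendix

\section{Moments of the data in $S_{g,b}$}\label{app}

\begin{lemma}\label{lem:moments}
In the setting of Corollary \ref{cor:AFPS}, let $V=0$. Then $\|\lan x\ran^N\psi_0\|\le C_N\varepsilon$ for all $N$ and all $\psi_0\in S_{g,b}$.
\end{lemma}

\begin{proof}
We keep the notation of the proof of Corollary \ref{cor:AFPS}. Let $n\ge\gamma$ and $i\in\{0,1\}$, and note that $H^n\subset L^p$. The fractional Leibniz rule and Young's inequality give
\begin{equation}\label{tri}
\|(v*|\psi|^2)u\|_{H^{n+i}}\ls\|v\|_{W^{i,q_1}}\|\psi\|_{L^p}\big(\|\psi\|_{L^p}\|u\|_{H^{n+i}}+\|\psi\|_{H^n}\|u\|_{L^p}\big).
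\end{equation}

Put $\|u\|_{n,t}:=\|u\|_{H^n}+\||x|^ne^{-it\Delta/2}u\|$. This quantity is constant along the free flow. For $t\le1$, it is equivalent to $\|u\|_{H^n}+\||x|^nu\|$. For $t\ge1$, write $u=t^{-d/2}e^{i|x|^2/(2t)}A(x/t)$. Then
\[
\|u\|_{n,t}\approx\|u\|_{H^n}+\|A\|_{H^n},\qquad\|u\|_{L^p}=t^{-d/(2q_1)}\|A\|_{L^p}.
\]
In the variable $x/t$, the potential $v$ becomes $v(t\,\cdot)$, whose $W^{i,q_1}$ norm is $O(t^{i-d/q_1})$. Applying \eqref{tri} in both variables, we obtain
\[
\|W_t\psi_t\|_{\gamma,t}\ls\|\psi_t\|_{L^p}^2\|\psi_t\|_{\gamma,t},\qquad
\|W_tu\|_{n+1,t}\ls\lan t\ran^{1-d/q_1}\|\psi_t\|_{n,t}^2\|u\|_{n+1,t}.
\]
The first estimate, together with \eqref{facts}, \eqref{Wdecay} and Gronwall's inequality, gives $\sup_t\|\psi_t\|_{\gamma,t}\ls\varepsilon$.

Suppose that $\sup_t\|\psi_t\|_{n,t}\ls\varepsilon$. Since $d/q_1>2$, the second estimate and Gronwall's inequality give $\|U_tu\|_{n+1,t}\approx\|u\|_{n+1,0}$ uniformly in $t$. The operator $g(H)$ commutes with the free flow, so it is bounded for $\|\cdot\|_{n+1,t}$ uniformly in $t$. Also, $\phi$ is a Schwartz function with $\|\phi\|_{n+1,0}\ls\varepsilon$.

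By \eqref{fixed} and weak compactness, $\|\psi_0\|_{n+1,0}\ls\varepsilon$. Hence $\psi_t=U_t\psi_0$ satisfies $\sup_t\|\psi_t\|_{n+1,t}\ls\varepsilon$, and the lemma follows by induction.
\end{proof}

\end{document}
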